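\documentclass[12pt]{article}
\usepackage[height=8.85in,width=6.45in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\title{\bfseries Type 0 strings and selection rules\\ for wedge singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine when type II strings can be deformed across a wedge singularity, and what is left behind. For $S^1\vee S^1$, Basile and L\"ust recovered the type 0A tachyon mass parametrically, in a tuned strong-coupling limit, and found no topological obstruction. We show that there is an obstruction, and that it forces a type 0 sector already at weak coupling. A mod-2 index forbids any compact, GSO-preserving family of worldsheet theories joining the two resolutions, unless extra vacua appear. If these are gapped, they form an odd number of type 0 branches, each with a tachyon of tree-level mass exactly $m^2=-2/\alpha'$. This tachyon couples to the resolution parameter; we do not identify it with the difference of the radii. In dimension $d$, a wedge singularity of spin manifolds can be crossed with no remainder if and only if $d\equiv7$ mod $8$. We also classify type II sigma models on spin manifolds of dimension $d\le 9$ up to deformation, and find the selection rules of Lorentzian topology change.
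\end{abstract}

\tableofcontents

\section{Introduction}

Baykara, Dudas and Vafa have proposed that type 0A string theory is M-theory on the figure-eight space $S^1\vee S^1$ \cite{BDV}. The proposal has been extended to orientifolds \cite{HW} and to the massive theory \cite{CMR}, and its spacetime consequences are explored in \cite{DT,Kamal}. Basile and L\"ust \cite{BL} approached it from the worldsheet, placing type IIA strings on the same space. Three of their findings are our starting point:

\begin{itemize}
\item \textbf{The tachyon.} The emergence proposal, applied to D0-branes at strong coupling, gives a potential for the asymmetry of the two circles. It yields the type 0A tachyon mass up to a numerical factor, provided the resolution parameter is tuned to a particular power of the coupling.
\item \textbf{The throat.} At the singular point the worldsheet model acquires a non-compact branch, attached to the junction.
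\item \textbf{Worldsheet cobordisms.} For even-dimensional wedge sums, the Witten index separates the connected resolution from the disconnected one. For $S^1\vee S^1$, topological modular forms give no obstruction. Whether a finer notion of cobordism for $(1,1)$ theories gives one was left open.
\end{itemize}

\noindent We answer the last question in every dimension. The answer also produces a type 0 tachyon without the emergence proposal, a scaling limit or strong coupling. The additional ingredient is the chiral fermion parity $G$ which defines the type II GSO projection. Let $\BB$ be the theory with two gapped vacua exchanged by $G$; as an internal sector, it describes a type 0 string. For closed spin manifolds of dimension $d\geq1$, we find that deformation classes obey
\begin{equation}\label{main}
[M_1\sqcup M_2]=[M_1\# M_2]+[\BB]\,,\qquad
\text{order of }[\BB]=\begin{cases}\infty & d\text{ even},\\ 2 & d\equiv1,3,5\bmod 8\,,\\ 1& d\equiv 7\bmod 8\,.\end{cases}
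\end{equation}
For $d=1$, every compact completion of the wedge model whose extra vacua are gapped therefore contains a type 0 branch, and with it a tachyon of mass $m^2=-2/\alpha'$. That value is standard for type 0 strings. What is new is that the branch cannot be avoided.

Several ingredients have precedents. Leftover type 0 vacua were found by Adams et al.\ \cite{Adams} in topology change of Riemann surfaces, where the Witten index requires them. Similar vacua occur in the black hole/string transition \cite{CMW,AHM}. The relation between broken $G$ and type 0 strings appears in \cite{HS2}, and a type 0 leg of the local junction model was found in \cite{Branching}. Worldsheet cobordisms between ten-dimensional strings are developed in \cite{AMUW,Interface}, building on \cite{GJFW}. On the geometric side, the pattern in \eqref{main} is known for Lorentzian spin cobordisms \cite{Reinhart,GH,ST,HSV}. Our contribution is to show that it governs \emph{all} compact deformations of the worldsheet, including non-geometric ones, in odd as well as even dimensions.

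Our result differs from the tachyon computation of \cite{BL} in one important respect. The tachyon we find lives on a branch emitted at the junction, and $\alpha'$ refers to the type II frame. We do not prove the strong-coupling duality, or the identification of the tachyon with the difference of the radii.

\paragraph{Summary.} Section~\ref{sec:setup} fixes definitions and assumptions. Section~\ref{sec:circles} constructs a compact model of $S^1\vee S^1$ and the index which obstructs it. Section~\ref{sec:tachyon} derives the consequences for the tachyon. Section~\ref{sec:general} establishes \eqref{main} and the classification for $d\le9$. We conclude in section~\ref{sec:conclusions}.

\section{Worldsheet cobordisms and setup}\label{sec:setup}

We consider unitary two-dimensional theories with $(1,1)$ supersymmetry and no gravitational anomaly, not necessarily conformal. The type II GSO projection gauges $(-1)^F$ together with a $\ZZ_2$ symmetry $G$, which preserves the right-moving supercharge $Q_R$ and flips $Q_L$. A deformation of a type II background must therefore retain $G$, although $G$ may be spontaneously broken. Since $G$ flips the superspace measure, superpotentials are odd under it.

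The anomaly of $G$ takes values in $\ZZ_8$. We say that a theory has \emph{degree} $d$ if its anomaly is that of $d$ left-moving Majorana--Weyl fermions. The sigma model $\sigma(M)$ on a closed spin $d$-manifold, with $G$ flipping the left-moving fermions, has degree $d$ \cite{KPT,DET}.

On a circle of length $2\pi$ with periodic right-movers there are two sectors. In the Ramond--Ramond (RR) sector,
\begin{equation}\label{RR}
Q_R^2=\tfrac12(H-P)\,,\quad Q_L^2=\tfrac12(H+P)\,,\quad P\in\ZZ\,,\quad G(-1)^F=(-1)^d(-1)^FG\,.
\end{equation}
In the $G$-twisted sector only $Q_R$ survives, and
\begin{equation}\label{spinrule}
P\in-\tfrac{d}{16}+\tfrac12\ZZ\,.
\end{equation}
The dependence on $d$ is fixed by the anomaly \cite{DGG}, and can be read off from free fermions. The sign conventions for $(-1)^F$ in the two sectors, equivalently the Arf terms \cite{KPT}, are part of the data of a theory.

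\paragraph{Deformation classes.} A theory is \emph{compact} if $e^{-\beta H}$ is trace class on the circle. Two theories of degree $d$ are \emph{worldsheet-cobordant}, written $\simeq$, if they are joined by a family of compact theories of degree $d$. As in \cite{GJFW}, one may integrate massive fields in or out along the way, and discard vacua with spontaneously broken supersymmetry. A theory with only such vacua is null, $\simeq0$. Direct sum defines an addition on classes, and we write $[M]$ for the class of $\sigma(M)$.

We work at the level of rigor customary for supersymmetric field theory, treating sigma models as theories with a cutoff. We use three standard properties:
\begin{itemize}
\item[(a)] Indices of $Q_R$ are deformation invariant and can be computed at weak coupling. Elliptic genera transform as torus partition functions, up to phases.
\item[(b)] A gapped theory with finitely many vacua flows to a direct sum of invertible theories.
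\item[(c)] The parameter of a family can be promoted to a slowly varying superfield \cite{GJFW,GJF}.
\end{itemize}
Property (c) is needed only for $d\equiv3$ mod $8$. We do not assume the Stolz--Teichner conjecture.

\subsection{Type 0 branches}\label{sec:branches}

Suppose that $G$ exchanges two components of a theory, distinguished by an order parameter $s=\pm1$. The theory is then determined by its $s=+1$ component. No symmetry is imposed on that component, and any deformation of it extends to the other by $G$.

If the component is a single gapped supersymmetric vacuum, it is either trivial or the Arf theory. Its RR ground state is then even or odd, respectively. We call the two resulting theories $\BB\equiv\BB^+$ and $\BB^-$. Now take the component to be a superfield $U$ with superpotential $U^3/3-aU$. For $a\gg0$ it has two massive vacua of opposite fermion parity, while for $a\ll0$ it breaks supersymmetry. Hence
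\begin{equation}\label{inverse}
[\BB^-]=-[\BB]\,.
\end{equation}
By \eqref{RR}, the two RR ground states of $\BB$ have parities $1$ and $(-1)^d$. For odd $d$, relabeling $s\to-s$ thus identifies $\BB^+$ with $\BB^-$, so that
\begin{equation}\label{twoB}
2[\BB]=0\qquad(d\text{ odd})\,.
\end{equation}
The twisted sector of $\BB^\pm$ contains only massive kinks, and is empty in the infrared.

A gapped vacuum preserved by $G$ would be an invertible theory with symmetry $G$, whose anomaly vanishes. By (b), \emph{for $d\not\equiv0$ mod $8$ every gapped theory with finitely many vacua is a sum of copies of $\BB^\pm$.}

Finally, tensor $\BB^\pm$ with $10-d$ flat directions and perform the type II GSO projection. Non-trivial $G$-bundles do not contribute, because they require kinks. For the trivial bundle, gauging identifies the two vacua. What remains is a sum over a single spin structure, common to left- and right-movers. This is the type 0 string in $10-d$ dimensions (see also \cite{Adams,HS2}), so we call $\BB^\pm$ a \emph{type 0 branch}.

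\section{Strings crossing the wedge sum of two circles}\label{sec:circles}

\paragraph{The global model.} The model of \cite{BL} has superfields $X,Y,Z$ and superpotential $ZF_\epsilon(X,Y)$. With $r^2=x^2+y^2$ and $R_\pm=R(1\pm T)$,
\begin{equation}\label{F}
F_\epsilon=r^4-2(R_+-R_-)\,y\,r^2+4R_+R_-\,(x^2-y^2-\epsilon)\,.
\end{equation}
For small $|\epsilon|$, the curve $F_\epsilon=0$ is $S^1\sqcup S^1$ when $\epsilon<0$ and $S^1$ when $\epsilon>0$. At $\epsilon=0$ it is $S^1\vee S^1$, and the line $x=y=0$ becomes a flat direction, the throat.

The symmetry $G$ acts as $Z\to-Z$. It flips the left-moving fermions of $X,Y$ and the right-moving fermion of $Z$, so the degree is $2-1=1$.

\paragraph{A compact completion.} The throat is lifted by a cubic term \cite{Branching,BL},
\begin{equation}\label{Wlambda}
W=ZF_\epsilon-\tfrac{\lambda}{3}Z^3\,,\qquad V\propto(F_\epsilon-\lambda z^2)^2+z^2|\nabla F_\epsilon|^2\,.
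\end{equation}
For $\lambda\ne0$ the potential grows in all directions, so the theory is compact for every $\epsilon$. It vanishes on the curve $F_\epsilon=z=0$. It also vanishes at
\begin{equation}
\nabla F_\epsilon=0\,,\qquad z=\pm\sqrt{F_\epsilon/\lambda}\,,
\end{equation}
which gives a type 0 branch for each non-degenerate critical point with $F_\epsilon/\lambda>0$.

To list the critical points, note that $\partial_xF_\epsilon=4x\,(r^2-2RTy+2R_+R_-)$. The bracket is positive for $T^2<2/3$, so in this range they all lie on $x=0$. They are a saddle at the origin, where $F_\epsilon=-4R_+R_-\epsilon$, and one minimum inside each lobe, where $F_\epsilon<0$. Varying $\epsilon$ through zero gives
\begin{equation}\label{examples}
\begin{aligned}
\lambda>0:&\qquad \sigma(S^1\sqcup S^1)\oplus\BB\;\simeq\;\sigma(S^1)\,,\\
\lambda<0:&\qquad \sigma(S^1\sqcup S^1)\oplus2\BB\;\simeq\;\sigma(S^1)\oplus3\BB\,.
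\end{aligned}
\end{equation}
In both cases the number of branches changes by one. We now show that no completion can keep its parity fixed.

\subsection{A mod-2 index for RR ground states}\label{sec:kappa}

The argument works for all $d\equiv1$ mod $4$. Let $\Theta$ be the antiunitary CRT operator on the RR sector, which commutes with $H$ and $P$. We first determine its algebra with the other operators in the sigma model.

At large volume, the low-lying states of $\sigma(M)$ are complex differential forms \cite{Witten82}. On them, $\Theta$ is complex conjugation and $(-1)^F$ is the parity of the form degree. In an oriented orthonormal frame, the right- and left-moving zero modes are proportional to
\begin{equation}
c_i=e_i\wedge{}-\iota_i\,,\qquad \hat c_i=e_i\wedge{}+\iota_i\,,
\end{equation}
and $Q_R\propto\sum_ic_i\nabla_i$. These $2d$ operators anticommute, with $c_i^2=-1$ and $\hat c_i^2=1$.

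For odd $d$, the product $c_1\cdots c_d$ commutes with each $c_i$ and anticommutes with each $\hat c_i$. It therefore represents $G$, with the phase chosen to make it real. Its square is $(-1)^{d(d+1)/2}$. For $d\equiv1$ mod $4$ we obtain
\begin{equation}\label{algebra}
\begin{gathered}
\Theta^2=1\,,\qquad[\Theta,Q_R]=[\Theta,G]=[\Theta,(-1)^F]=0\,,\\
[G,Q_R]=0\,,\qquad\{G,(-1)^F\}=\{Q_R,(-1)^F\}=0\,,\qquad G^2=-1\,.
\end{gathered}
\end{equation}
The signs in \eqref{algebra} are discrete data, fixed by the anomaly. They hold throughout any family containing the sigma model, whether or not the other members are geometric.

\paragraph{The invariant.} Let $\mathcal H_E$ be the real vector space of $\Theta$-invariant states with energy $E$, $P=0$ and $(-1)^F=1$. By \eqref{algebra}, the operator $A=GQ_R$ preserves $\mathcal H_E$, and
\begin{equation}
A^2=-E/2\,.
\end{equation}
For $E>0$ it defines a complex structure, so $\dim\mathcal H_E$ is even. In a compact family, even states can therefore reach or leave zero energy only in pairs. It follows that
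\begin{equation}
\kappa\equiv\#\{\text{RR ground states with }(-1)^F=1\}\bmod2
\end{equation}
is a worldsheet cobordism invariant. It is additive, and it vanishes on null theories. Its values are
\begin{equation}
\kappa(\sigma(M))=\sum_ib_{2i}(M)\bmod2\,,\qquad\kappa(\BB)=1\,.
\end{equation}
The first is the real Kervaire semicharacteristic, whose description as a mod-2 index on forms is due to Atiyah and Singer \cite{AS}.

For a circle the count is exact. The free theory has one even and one odd RR ground state, for any radius and either spin structure. Hence $\kappa(\sigma(S^1))=1$ and $\kappa(\sigma(S^1\sqcup S^1))=0$, and
\begin{equation}\label{nogo}
\sigma(S^1\sqcup S^1)\not\simeq\sigma(S^1)\,.
\end{equation}
This settles the question raised in \cite{BL}.

It also explains why no obstruction was seen there. Once $G$ is forgotten, $\BB$ consists of two vacua of opposite parity, which cancel as in section~\ref{sec:branches}. Then \eqref{examples} is an explicit compact cobordism between the two resolutions.

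\subsection{Spin structures and spacetime supersymmetry}\label{sec:twisted}

A second invariant comes from the twisted sector, where only the right-moving fermions have zero modes. At the lowest momentum, $P=-d/16$, the supercharge of $\sigma(M)$ reduces to the Dirac operator on $M$ \cite{Witten87}. Its index $\alpha_0\in KO_d(\mathrm{pt})$ is a deformation invariant; the mod-2 cases are treated in \cite{TYY}. It vanishes on $\BB^\pm$.

For $d=1$, $\alpha_0$ counts the periodic circles mod $2$. In a compact transition $S^1\sqcup S^1\to S^1$ with any gapped remainder, an even number of the three circles is therefore periodic. \emph{At least one of them is antiperiodic, and breaks spacetime supersymmetry.} This establishes, for such transitions, the incompatibility with supersymmetry that \cite{BL} anticipated. In the model \eqref{Wlambda} all three circles are antiperiodic, since each inherits its spin structure from a disc in the plane.

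\section{Exact type 0 tachyon from the junction}\label{sec:tachyon}

\paragraph{Counting type 0 branches.} Consider any compact type II completion of the wedge singularity. Suppose that, besides the circles, it has gapped sectors $\mathcal K$ and $\mathcal K'$ on the two sides:
\begin{equation}
\sigma(S^1\sqcup S^1)\oplus\mathcal K\simeq\sigma(S^1)\oplus\mathcal K'\,.
\end{equation}
By section~\ref{sec:branches}, $\mathcal K$ and $\mathcal K'$ consist of $n$ and $n'$ type 0 branches. Conservation of $\kappa$ gives
\begin{equation}\label{odd}
n+n'\equiv1\bmod2\,.
\end{equation}
The minimum, $n+n'=1$, is attained in \eqref{examples}. A family which has only the circles on its two sides must instead be non-compact somewhere, as the model of \cite{BL} is at $\epsilon=0$.

The index has a simple spacetime meaning. After the GSO projection, each even internal ground state and its $G$-image give one nine-dimensional RR multiplet, with $64$ polarizations. The disconnected resolution has two multiplets, matching the $128$ RR polarizations of type 0A. The parity of this number is conserved, so no compact deformation can reduce the doubled RR sector to a single one.

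\paragraph{The tachyon and its mass.} On a type 0 branch the order parameter $s$ is a $G$-odd operator of dimension zero. The superpotential
\begin{equation}
\delta W=s\,\TT(X^\mu)\,,\qquad\mu=0,\dots,8\,,
\end{equation}
is thus allowed by the type II GSO projection. The branch has no internal central charge, so criticality requires a linear dilaton $\Phi=v\cdot X$ with $\frac{27}{2}+6\alpha'v^2=15$. This background is an exact conformal field theory, so $\TT$ has no tree-level tadpole.

The operator $e^{ik\cdot X}$ has left and right weights $\frac{\alpha'}{4}(k^2+2iv\cdot k)$. Setting these equal to $\frac12$ gives the usual type 0 equation \cite{HS1},
\begin{equation}\label{mass}
\big(\partial^2-2v\cdot\partial-m^2\big)\TT=0\,,\qquad m^2=-\frac{2}{\alpha'}\,,\qquad v^2=\frac1{4\alpha'}\,.
\end{equation}
The rescaled field $e^{-\Phi}\TT$ has mass squared $m^2+v^2=-7/(4\alpha')$, so the instability is genuine. Equation \eqref{mass} is exact in $\alpha'$ and contains no parameter of the completion. By \eqref{odd}, an odd number of such tachyons occurs across the transition.

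\paragraph{The ten-dimensional throat.} In the model \eqref{Wlambda} with $\lambda>0$, the branch sits at $x=y=0$ and $z=\pm z_0$, where $z_0^2=-4R_+R_-\epsilon/\lambda$. As $\lambda$ and $\epsilon$ go to zero with varying ratio, it sweeps out the throat. The throat is thus the ten-dimensional form of the protected branch.

Along the throat, the Hessian of $W$ in the massive fields $X,Y$ has one negative eigenvalue. So does the Hessian in the massive fields transverse to the circles. The Arf terms therefore agree, and type IIA strings on the circles come with type 0A strings on the throat, as in the local model of \cite{Branching}.

Restricted to the throat, the superpotential is $-4R_+R_-\epsilon Z$. Resolving the singularity therefore turns on a profile of the type 0A tachyon. Likewise, on the gapped branch a fluctuation $\delta\epsilon(X^\mu)$ gives $\TT\propto z_0\,\delta\epsilon$.

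\paragraph{Comparison with the emergence potential.} The potential of \cite{BL} is proportional to a negative power of $|\nabla F_\epsilon|$ at the neck, so it depends on how $F_\epsilon$ is normalized. Multiplying $F_\epsilon$ by $1+aT^2(1-T^2)$ leaves the curve unchanged, as well as the normalization at $T=0,\pm1$. It nevertheless shifts the coefficient of $T^2$ by an amount proportional to $a$. Equations \eqref{odd} and \eqref{mass} are insensitive to such choices. They concern a different mode, however: at $\epsilon=0$ the derivative $\partial_TF_\epsilon$ vanishes at the junction.

\section{Selection rules for general wedge singularities}\label{sec:general}

\subsection{Handles and type 0 branches}

Let $C$ be a compact spin cobordism from $M$ to $N$, where $\dim M=\dim N=d$. Attach infinite cylinders to its two ends. Choose a Morse function $f$ which is linear on the cylinders, tending to $-\infty$ on the side of $M$ and to $+\infty$ on the side of $N$. Couple the sigma model on this space to a $G$-odd superfield $Z$ through
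\begin{equation}\label{Wt}
W_t=Z(f-t)-\tfrac13Z^3\,,\qquad V\propto(f-t-z^2)^2+z^2|\nabla f|^2\,.
\end{equation}
This is a $(1,1)$ version of the slicing construction of \cite{GJFW}. It has degree $(d+1)-1=d$.

The theory is compact for every $t$. Over $C$ the potential grows like $z^4$. On the cylinders $|\nabla f|$ is a non-zero constant, so a bound on $V$ bounds first $z$ and then $f$.

For regular $t$ there are two kinds of vacua:
\begin{itemize}
\item The level set $f=t$, at $z=0$, with its induced spin structure. The transverse Hessian has one negative eigenvalue. Integrating out the transverse fields gives a fixed invertible phase, which we cancel once and for all.
\item A pair $z=\pm\sqrt{f(p)-t}$ for each critical point $p$ with $f(p)>t$. The Hessian is $z\,\mathrm{Hess}_pf\oplus(-2z)$, which has $\ind p+1$ negative eigenvalues for $z>0$. Relative to the level set this vacuum has parity $(-1)^{\ind p}$, so the pair has class $(-1)^{\ind p}[\BB]$.
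\end{itemize}
For $t\ll0$ we find $\sigma(M)$ together with all the pairs, and for $t\gg0$ only $\sigma(N)$. The Morse sum $\sum_p(-1)^{\ind p}$ equals $\chi(C,M)=\chi(C)-\chi(M)$. Therefore
\begin{equation}\label{handle}
[N]=[M]+\chi(C,M)\,[\BB]\,.
\end{equation}

Three special cases will be useful.
\begin{itemize}
\item A single $1$-handle joins $M_1\sqcup M_2$ to $M_1\#M_2$ and has $\chi(C,M)=-1$. This is the first relation in \eqref{main}.
\item A disc gives $[S^d]=[\BB]$. For $d\ge2$ this agrees with the two massive vacua of the supersymmetric $O(d+1)$ model \cite{Witten82}.
\item A cylinder, read as a cobordism from $M\sqcup\overline M$ to the empty set, gives $[M]+[\overline M]=\chi(M)[\BB]$. With \eqref{inverse}, this shows that every $[M]$ has an inverse.
\end{itemize}
The sigma models thus generate a group $\mathcal G_d$, in which we may cancel terms.

\subsection{Modular invariance and the order of the type 0 branch}

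For even $d$, the Witten index of $\BB$ is $2$, so $[\BB]$ has infinite order. For odd $d$ its order is at most two, by \eqref{twoB}. For $d\equiv1$ mod $4$ it is exactly two, since $\kappa(\BB)=1$.

For $d=8k-1$, apply \eqref{handle} to the closed spin manifold $C=(\mathbb{HP}^2)^k$. This gives $3^k[\BB]=0$, and hence $[\BB]=0$.

There remains $d\equiv3$ mod $8$. Here $G^2=+1$ in \eqref{algebra}, and the argument of section~\ref{sec:kappa} fails. We proceed in two steps.

\paragraph{A constraint on the Witten index.} We claim that \emph{a compact theory of even degree $\nu\not\equiv0$ mod $8$ has even Witten index.} The method is modeled on Landweber's proof of Ochanine's signature theorem \cite{Landweber}, but it uses no target space.

Normalize $G^2=1$ on the RR sector, set $q=e^{2\pi i\tau}$, and define
\begin{equation}
\varphi(\tau)=\tr_{\rm RR}(-1)^FG\,q^{\frac{H+P}2}\bar q^{\frac{H-P}2}\,,\qquad
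\tilde\varphi(\tau)=\tr_{\rm twisted}(-1)^Fq^{\frac{H+P}2}\bar q^{\frac{H-P}2}\,.
\end{equation}
Only states annihilated by $Q_R$ contribute, and these have $H=P$. In the RR sector $P\ge0$ for such states, because $Q_L^2\geq0$. Both traces are therefore holomorphic, and by \eqref{spinrule} and (a),
\begin{equation}\label{integrality}
\varphi\in\ZZ[[q]]\,,\qquad\tilde\varphi\in q^{-\nu/16}\,\ZZ((q^{1/2}))\,,\qquad\varphi(-1/\tau)=\omega\,\tilde\varphi(\tau)\,,\quad|\omega|=1\,.
\end{equation}
The constant term $\varphi(i\infty)$ counts RR ground states with signs, so it equals the Witten index mod $2$. We may assume that $\varphi$ is not identically zero.

From \eqref{integrality},
\begin{equation}\label{gamma02}
\varphi(\tau+1)=\varphi(\tau)\,,\qquad\varphi\Big(\frac{\tau}{2\tau+1}\Big)=e^{i\pi\nu/4}\varphi(\tau)\,.
\end{equation}
These two transformations generate $\Gamma_0(2)/\{\pm1\}$. At $\tau_0=(-1+i)/2$ their images coincide. Since $\nu\not\equiv0$ mod $8$, it follows that $\varphi(\tau_0)=0$.

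Because $\nu$ is even, $\varphi^4$ is invariant under $\Gamma_0(2)$. It is finite at $i\infty$ and has at most a pole at the other cusp. It is therefore a polynomial in the Hauptmodul $h$:
\begin{equation}\label{poly}
\varphi^4=\sum_{k=0}^Ka_kh^k\,,\qquad h(\tau)=\frac{\eta(2\tau)^{24}}{\eta(\tau)^{24}}=q\prod_{n\ge1}(1+q^n)^{24}\,,\qquad a_k\in\ZZ\,.
\end{equation}
The transformation of $\eta$ gives $h(-1/\tau)=2^{-12}/h(\tau/2)$, so
\begin{equation}
\omega^4\tilde\varphi^4=\sum_{k=0}^K2^{-12k}a_k\,h(\tau/2)^{-k}\,.
\end{equation}
The leading coefficient shows that $\omega^4$ is real, so $\omega^4=\pm1$. The series $h(\tau/2)^{-k}=q^{-k/2}(1+\dots)$ has integer coefficients, as does $\tilde\varphi^4$. Descending induction on $k$ then gives $a_k\in2^{12k}\ZZ$.

Finally, $-1/(2\tau_0)=\tau_0+1$ implies $h(\tau_0)^2=2^{-12}$. Evaluating \eqref{poly} at $\tau_0$,
\begin{equation}
\varphi(i\infty)^4=a_0=-\sum_{k\ge1}a_k\,(\pm2^{-6})^k\in64\,\ZZ\,.
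\end{equation}
Hence $\varphi(i\infty)$ is even, which proves the claim.

\paragraph{From a null cobordism to an odd index.} We now show that \emph{if $\BB\simeq0$ in degree $d$, there is a compact theory of degree $d+1$ with Witten index $\pm1$.} Related constructions for $(0,1)$ theories appear in \cite{GJF,Tachikawa}.

Parametrize the null cobordism by $t\in\mathbb R$, so that the theory is $\BB$ for $t\le0$ and breaks supersymmetry for $t\ge1$. Let the breaking scale grow without bound as $t\to\infty$. Using (c), set $t=U/\ell$, where $U$ is a new $G$-even superfield and $\ell$ is large. Since $G$ flips the left-moving fermion of $U$, the degree becomes $d+1$.

The only non-compact region is $U\to-\infty$. There the theory consists of two copies of the free superfield $U$, labeled by $s=\pm1$. Choose a smooth function $w(U)$ which vanishes for $U\ge0$, has $w''>0$ for $U<0$, and satisfies $w'\to-\infty$ as $U\to-\infty$. Adding the $G$-odd superpotential $s\,w(U)$ makes the theory compact and preserves $G$.

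To compute its Witten index, add a further superpotential $\mu U$ with $\mu>0$. This breaks $G$. It does not change the index, because the potential still grows at infinity. There are three regions to examine:
\begin{itemize}
\item For $U\ge\ell$, supersymmetry is already broken.
\item For $0\le U\le\ell$, the F-term of $U$ is $\mu+O(1/\ell)$, so there is no supersymmetric vacuum.
\item For $U<0$, the vacua solve $s\,w'(U)+\mu=0$. There is one non-degenerate solution with $s=+1$, and none with $s=-1$.
\end{itemize}
The index is therefore $\pm1$.

Combining the two steps, $[\BB]=0$ in odd degree requires $d\equiv7$ mod $8$. This completes the derivation of \eqref{main}. For $d\equiv1$ mod $4$, it also gives an independent check of section~\ref{sec:kappa}.

\paragraph{Consequences for wedge sums.} The singularity $M_1\vee M_2$ can be crossed with no remainder \emph{if and only if $d\equiv7$ mod $8$}. For $d\not\equiv0,7$ mod $8$, any gapped remainder has class $\pm[\BB]$, and so contains an odd number of type 0 branches.

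For a bouquet of $n\geq2$ manifolds, the disjoint union and the connected sum differ by $(n-1)[\BB]$. In even dimensions they are never cobordant. For $d\equiv1,3,5$ mod $8$ they are cobordant exactly when $n$ is odd. In particular, $S^1\vee S^1\vee S^1$ can be crossed, although $S^1\vee S^1$ cannot.

\subsection{Classification of type II sigma models}

The same tools give a complete classification in the range relevant to superstrings. \emph{For closed spin manifolds of dimension $1\le d\le9$,}
\begin{equation}\label{classification}
\sigma(M)\simeq\sigma(N)\quad\Longleftrightarrow\quad\text{there is a spin cobordism $C$ from $M$ to $N$ with }\chi(C,M)=0\,.
\end{equation}
The implication from right to left is \eqref{handle}.

For the converse we use $\alpha_0$ and the index $\alpha_1\in KO_d(\mathrm{pt})$ at the next twisted level, $P=-d/16+1/2$. Up to a sign, $\alpha_1$ is the index of the Dirac operator coupled to $TM$. The non-zero spin cobordism groups in our range have the following generators \cite{Milnor,ABP}:
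\begin{itemize}
\item for $d=1,2,4$: the periodic circle, its square, and K3;
\item for $d=8$: $\mathbb{HP}^2$ and a manifold with $\widehat A=1$;
\item for $d=9$: the products of these two with the periodic circle.
\end{itemize}
The index $\alpha_0$ detects the first three. On $\mathbb{HP}^2$ one has $(\alpha_0,\alpha_1)=(0,\pm1)$. The pair of indices is therefore an isomorphism onto $\ZZ^2$ for $d=8$, and onto $\ZZ_2^2$ for $d=9$.

It follows that $\sigma(M)\simeq\sigma(N)$ implies the existence of a spin cobordism $C$. Equation \eqref{handle} then gives $\chi(C,M)[\BB]=0$. For even $d$ this forces $\chi(C,M)=0$. For odd $d\neq7$ it forces $\chi(C,M)$ to be even, and for $d=7$ we can make it even by adjoining $\mathbb{HP}^2$ to $C$. An even value can be set to zero by adjoining copies of $S^{d+1}$ or $(S^1\times S^d)\#(S^1\times S^d)$, which have Euler characteristics $2$ and $-2$. This proves \eqref{classification}.

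The argument shows that $\mathcal G_d$ is an extension of $\Omega_d^{\rm spin}$ by the cyclic group generated by $[\BB]$. The extension is split by $\kappa$ for $d=1,9$ and by $\chi/2$ for $d=2$. In the other cases $\Omega^{\rm spin}_d$ is free or trivial. We obtain
\begin{equation}
\begin{array}{c|ccccccccc}
d&1&2&3&4&5&6&7&8&9\\\hline
\mathcal G_d&\ZZ_2^2&\ZZ\oplus\ZZ_2&\ZZ_2&\ZZ^2&\ZZ_2&\ZZ&0&\ZZ^3&\ZZ_2^3
\end{array}
\end{equation}

\paragraph{Relation to Lorentzian topology change.} For connected $C$, the condition $\chi(C,M)=0$ is Reinhart's criterion for a nowhere-vanishing vector field entering through $M$ and leaving through $N$ \cite{Reinhart}. Such a field defines a Lorentzian metric on $C$. For $d=3$, equation \eqref{classification} is the Gibbons--Hawking selection rule \cite{GH}, now valid for non-geometric deformations as well.

As an example, $S^3$ bounds a ball, with $\chi=1$. The space $\mathbb{RP}^3$ bounds the disc bundle of $T^*S^2$, which is spin and has $\chi=2$. Thus $\sigma(\mathbb{RP}^3)$ is null and $\sigma(S^3)$ is not, even though the two manifolds have the same real cohomology.

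\section{Conclusions}\label{sec:conclusions}

Keeping track of the chiral GSO symmetry reveals an obstruction to crossing $S^1\vee S^1$, and the obstruction class is the worldsheet of a type 0 string. The throat of \cite{BL} can be traded for gapped vacua, but an odd number of type 0 branches then remains, each with a tachyon of mass $m^2=-2/\alpha'$. At least one of the circles must also break spacetime supersymmetry. The same class controls wedge singularities in every dimension, and it vanishes only for $d\equiv7$ mod $8$. Together with spin cobordism, it classifies type II sigma models up to dimension nine.

\paragraph{Outlook.} Our statements concern the perturbative worldsheet, and their implications at strong coupling remain open. In particular, it is not known how the tachyon of the emitted branch is related to the asymmetry mode of the M-theory proposal. It would also be useful to extend the classification to fluxes and orientifolds, and to decide whether $\mathcal G_d$ contains the class of every compact type II theory in low degree. Finally, the selection rule treats bouquets of two and three circles differently, which may help decide which bouquets belong to the duality web.

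\begin{thebibliography}{99}\small
\bibitem{BDV} Z.~K.~Baykara, E.~Dudas and C.~Vafa, \emph{M-theory on $S^1\vee S^1$ as Type 0A}, arXiv:2603.13468.
\bibitem{HW} C.~Altavista, E.~Anastasi, S.~Raucci, A.~M.~Uranga and C.~Wang, \emph{Ho\v{r}ava-Witten theory on $S^1\vee S^1$ as type 0 orientifold}, arXiv:2603.25786.
\bibitem{CMR} N.~Cribiori, A.~Makridou and S.~Raucci, \emph{Massive type 0A string theory and M-theory}, arXiv:2609.20919.
\bibitem{DT} K.~Dasgupta and R.~Tatar, \emph{Towards Wedge Construction of Four-Dimensional Non-Supersymmetric Theories and Torsion Classes}, arXiv:2605.05333.
\bibitem{Kamal} A.~R.~Kamal, \emph{A Circle That Won't Return: The Fate of RR Fluxes and D-branes in Type 0A Tachyon Condensation}, arXiv:2606.26280.
\bibitem{BL} I.~Basile and D.~L\"ust, \emph{String dualities and wedge singularities}, arXiv:2606.05287.
\bibitem{Adams} A.~Adams, X.~Liu, J.~McGreevy, A.~Saltman and E.~Silverstein, \emph{Things Fall Apart: Topology Change from Winding Tachyons}, hep-th/0502021.
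\bibitem{CMW} Y.~Chen, J.~Maldacena and E.~Witten, \emph{On the black hole/string transition}, arXiv:2109.08563.
\bibitem{AHM} M.~Aparici, A.~Herr\'aez and J.~Masias, \emph{Black Hole-Tower Correspondence: Species backreaction in minimal black hole limits}, arXiv:2609.00119.
\bibitem{HS2} S.~Hellerman and I.~Swanson, \emph{Charting the landscape of supercritical string theory}, arXiv:0705.0980.
\bibitem{Branching} C.~Altavista, E.~Anastasi, R.~Angius and A.~M.~Uranga, \emph{The Art of Branching: Cobordism Junctions of 10d String Theories}, arXiv:2603.24667.
\bibitem{AMUW} E.~Anastasi, M.~Montero, A.~M.~Uranga and C.~Wang, \emph{What IIB looks IIA string: String Cobordisms via Non-Compact CFTs}, arXiv:2603.00225.
\bibitem{Interface} C.~Altavista, R.~Angius, A.~M.~Uranga and C.~Wang, \emph{The Art of the Interface: Walls between 10d Heterotic Theories from Worldsheet Cobordisms}, arXiv:2612.35632.
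\bibitem{GJFW} D.~Gaiotto, T.~Johnson-Freyd and E.~Witten, \emph{A Note On Some Minimally Supersymmetric Models In Two Dimensions}, arXiv:1902.10249.
\bibitem{Reinhart} B.~L.~Reinhart, \emph{Cobordism and the Euler number}, Topology \textbf{2} (1963) 173.
\bibitem{GH} G.~W.~Gibbons and S.~W.~Hawking, \emph{Selection rules for topology change}, Commun.\ Math.\ Phys.\ \textbf{148} (1992) 345.
\bibitem{ST} G.~Smirnov and R.~Torres, \emph{Topology change and selection rules for high-dimensional $\mathrm{Spin}(1,n)_0$-Lorentzian cobordisms}, arXiv:1804.07813.
\bibitem{HSV} R.~S.~Hoekzema, L.~Stehouwer and S.~Vesel\'a, \emph{SKK groups of manifolds and non-unitary invertible TQFTs}, arXiv:2504.07917.
\bibitem{KPT} J.~Kaidi, J.~Parra-Martinez and Y.~Tachikawa, \emph{Topological Superconductors on Superstring Worldsheets}, arXiv:1911.11780.
\bibitem{DET} M.~Delgado, L.~Eberhardt and M.~Toma\v{s}evi\'c, \emph{What makes spacetime spin in string theory?}, arXiv:2606.18380.
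\bibitem{DGG} D.~Delmastro, D.~Gaiotto and J.~Gomis, \emph{Global anomalies on the Hilbert space}, arXiv:2101.02218.
\bibitem{GJF} D.~Gaiotto and T.~Johnson-Freyd, \emph{Mock modularity and a secondary elliptic genus}, arXiv:1904.05788.
\bibitem{Witten82} E.~Witten, \emph{Constraints on supersymmetry breaking}, Nucl.\ Phys.\ B \textbf{202} (1982) 253.
\bibitem{AS} M.~F.~Atiyah and I.~M.~Singer, \emph{The index of elliptic operators: V}, Ann.\ Math.\ \textbf{93} (1971) 139.
\bibitem{Witten87} E.~Witten, \emph{Elliptic genera and quantum field theory}, Commun.\ Math.\ Phys.\ \textbf{109} (1987) 525.
\bibitem{TYY} Y.~Tachikawa, M.~Yamashita and K.~Yonekura, \emph{Remarks on mod-2 elliptic genus}, arXiv:2302.07548.
\bibitem{HS1} S.~Hellerman and I.~Swanson, \emph{Dimension-changing exact solutions of string theory}, hep-th/0612051.
\bibitem{Landweber} P.~S.~Landweber, \emph{Elliptic cohomology and modular forms}, in Lecture Notes in Math.\ \textbf{1326}, Springer (1988).
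\bibitem{Tachikawa} Y.~Tachikawa, \emph{On a long exact sequence of groups of equivalence classes of 2d $\mathcal N=(0,1)$ SQFTs}, arXiv:2509.12481.
\bibitem{Milnor} J.~Milnor, \emph{Spin structures on manifolds}, Enseign.\ Math.\ \textbf{9} (1963) 198.
\bibitem{ABP} D.~W.~Anderson, E.~H.~Brown and F.~P.~Peterson, \emph{The structure of the Spin cobordism ring}, Ann.\ Math.\ \textbf{86} (1967) 271.
\end{thebibliography}

\end{document}
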